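\documentclass{amsart}
\usepackage{amssymb, enumerate}

\newcommand\R{\mathbb R}
\newcommand\g{\mathfrak g}
\newcommand\kk{\mathfrak k}
\newcommand\so{\mathfrak{so}}
\newcommand\n{\nabla}
\newcommand\la{\lambda}
\newcommand\vt{\vartheta}
\newcommand\Span{\operatorname{Span}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title{Totally umbilical hypersurfaces of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the totally umbilical hypersurfaces of homogeneous, and of locally homogeneous, Riemannian spaces of every dimension $n\ge3$. If such a hypersurface is not totally geodesic, then the ambient space is either conformally flat or locally isometric to a solvable Lie group with the metric $dz^2+e^{2az}dx^2+e^{2bz}|dy|^2$, $y\in\R^{n-2}$; in the latter case the hypersurface is given by an explicit formula. The totally geodesic hypersurfaces come from Riemannian, warped and twisted products, for which we give necessary and sufficient conditions. As a consequence, a locally homogeneous space containing an extrinsic hypersphere has constant curvature.
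\end{abstract}

\maketitle

\section{Introduction}

A hypersurface of a Riemannian manifold is \emph{totally umbilical} if its shape operator is $\la\,\mathrm{id}$ for some function $\la$. It is totally geodesic when $\la=0$, and is an \emph{extrinsic hypersphere} when $\la$ is a nonzero constant. Nikolayevsky \cite{Nik} proved that a simply connected homogeneous space with a totally geodesic hypersurface is a Riemannian, a warped or a twisted product of a special kind.

Totally umbilical hypersurfaces have been classified under additional assumptions on the ambient space. An irreducible symmetric space, or a homogeneous space with irreducible connected isotropy group, contains one only if its curvature is constant (Chen and Tsukada; see the survey \cite{Ch}). Tojo \cite{To} reached the same conclusion for naturally reductive spaces containing an extrinsic hypersphere. In dimension three, the work of Souam and Toubiana \cite{ST} was completed to a full classification by Manzano and Souam \cite{MS}. In higher dimensions there are results for products with a line \cite{SV,LS} and for particular spaces, such as the Thurston geometry $\mathrm{Sol}^4_0$ \cite{DIV}.

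In this paper we solve the problem for all homogeneous spaces. Since every curve on a surface is totally umbilical, we take the dimension to be at least three. Hypersurfaces are smooth and immersed, and need not be complete.

\begin{theorem}\label{t:global}
Let $M$ be a connected, simply connected Riemannian homogeneous space of dimension $n\ge3$, and let $F$ be a connected totally umbilical hypersurface of $M$. Then, up to isometry, $M$ is one of the spaces below and $F$ is an open part of the corresponding hypersurface $F_0$. If $F$ is totally geodesic, one of \textup{(a), (b), (c)} holds; otherwise \textup{(d)} or \textup{(e)} holds.
\begin{enumerate}[{\rm (a)}]
\item $M=M_1(c)\times N$ is the \textbf{Riemannian product} of a space form and a homogeneous space $N$, possibly a point, and $F_0=F_1\times N$, where $F_1$ is a complete totally geodesic hypersurface of $M_1(c)$.

\item $M=\R^m\times N$, $m\ge1$, with the \textbf{warped product} metric $e^{2\phi}|dx|^2+g_N$. Here $\phi$ is a nonconstant function on $N$ such that $d\phi$ is invariant under a connected transitive group of isometries of $N$, and $F_0=\R^{m-1}\times N$.

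\item $M=\R\times N$ with the \textbf{twisted product} metric
\begin{equation}\label{eq:twisted}
\frac{d\vt^2}{\kappa^2(p_0+p_1\cos\vt+p_2\sin\vt)^2}+g_N,\qquad \kappa>0,
\end{equation}
and $F_0=\{\vt_0\}\times N$. Here $p=(p_0,p_1,p_2):N\to H^2(-k^2)$ is a Riemannian submersion. It is equivariant with respect to a connected Lie group which acts isometrically on both spaces, transitively on $N$, and in which the stabiliser of a point of $N$ acts nontrivially on $H^2(-k^2)$.

\item $M$ is \textbf{conformally flat}: it is a space form or a product $M_1(c)\times M_2(-c)$, $c>0$. The hypersurface $F_0$ is the preimage of a round hypersphere under the conformal developing map $M\to S^n$.

\item $M$ is the \textbf{solvable group} $S^n_{a,b}=\{(z,x,y)\in\R\times\R\times\R^{n-2}\}$ with the metric
\begin{equation}\label{eq:sab}
dz^2+e^{2az}dx^2+e^{2bz}|dy|^2,\qquad ab(a-b)\ne0,
\end{equation}
and $F_0=\gamma\times\R^{n-2}$, where $\gamma$ is the curve
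\begin{equation}\label{eq:gamma}
z=\frac{\ln\cosh((a-b)s)}{a-b},\qquad x=\int_0^s\big(\cosh((a-b)r)\big)^{\frac{b-2a}{a-b}}\,dr,\qquad s\in\R.
\end{equation}
\end{enumerate}
Conversely, all these spaces are homogeneous and all these hypersurfaces are totally umbilical. In \textup{(a), (b), (c)} they are totally geodesic, and in \textup{(e)} we have $\la=\pm b/\cosh((a-b)s)$.
\end{theorem}

Here $M_i(c)$ is a complete simply connected space of constant curvature $c$; a one-dimensional factor is a line. By $H^2(-k^2)$, $k>0$, we mean the hyperboloid $\{p_0^2-p_1^2-p_2^2=1,\ p_0>0\}$ with its hyperbolic metric multiplied by $k^{-2}$.

Cases (a), (b), (c) are those of \cite[Theorem~1]{Nik}. The description of (c) given here is sufficient as well as necessary; the twisting function of \cite{Nik} is obtained by putting $\vt=\kappa t$ and using polar coordinates on the hyperboloid. The hypersurfaces in (e) were known for $n=3$ \cite{ST,MS} and for $S^4_{2,-1}=\mathrm{Sol}^4_0$ \cite{DIV}. The main new assertion is that the list is complete in every dimension. The proof does not rely on the classifications in \cite{Nik} or \cite{MS}.

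\begin{example}
Let $V$ be any finite-dimensional real representation of $\mathrm{SL}(2,\R)$, and let $N=(\mathrm{SL}(2,\R)\ltimes V)/\mathrm{SO}(2)$. Give $N$ an invariant metric for which $V$ is orthogonal to $\mathfrak{sl}(2)/\so(2)$. The projection $N\to\mathrm{SL}(2,\R)/\mathrm{SO}(2)$ satisfies the conditions in (c). For $V=0$ this gives the metrics on $\widetilde{\mathrm{SL}}(2,\R)$ from \cite[Theorem~7.2]{Ts}.
\end{example}

Neither completeness nor simple connectedness of $M$ is essential. The next theorem also covers the locally homogeneous spaces which are not locally isometric to any homogeneous space; such spaces exist by \cite{Kow}.

\begin{theorem}\label{t:local}
Let $M$ be a connected locally homogeneous Riemannian space of dimension $n\ge3$, and let $F$ be a connected totally umbilical hypersurface. Near each point of $F$, the pair $(M,F)$ is isometric to an open part of a pair listed in Theorem~\ref{t:global}, with the following change in \textup{(a), (b), (c)}. The space $N$ is only required to carry a Lie algebra $\kk$ of Killing fields spanning each tangent space, such that
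\begin{itemize}
\item in \textup{(b)}, the function $K\phi$ is constant for every $K\in\kk$;
\item in \textup{(c)}, every $K\in\kk$ is $p$-related to a Killing field of $H^2(-k^2)$, and for each $y\in N$ some $K$ vanishing at $y$ is $p$-related to a nonzero field.
\end{itemize}
Conversely, these spaces are locally homogeneous and the hypersurfaces are totally umbilical.
\end{theorem}

\begin{corollary*}
Let $M$ be a connected locally homogeneous space of dimension $n\ge3$.
\begin{enumerate}[{\rm 1.}]
\item If $M$ contains an extrinsic hypersphere, then it has constant curvature.
\item If $M$ contains a totally umbilical hypersurface, then it contains a totally geodesic one.
\item If $M$ has nonconstant curvature and is either Einstein, or compact and simply connected, then all its totally umbilical hypersurfaces are totally geodesic.
\end{enumerate}
\end{corollary*}

Theorem~\ref{t:local} applies equally to manifolds on which the local conformal transformations act transitively. Indeed, umbilicity is conformally invariant, and such a manifold is either conformally flat or becomes locally homogeneous when its metric is multiplied by the norm of the Weyl tensor (for $n=3$, by the norm of the Cotton tensor to the power $2/3$).

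From \cite{Nik} we take the distribution $D$ spanned by the Gauss image of $F$, the argument for the first part of Lemma~\ref{l:split}, and the idea of using Lie's theorem when $\dim D=1$. The quadratic equation on the Gauss image in dimension three appears, in terms of structure constants, in \cite{MS}. The further steps are conformal in nature. We show that $D=TM$ forces $M$ to be conformally flat, and that otherwise, apart from case (c), $M$ is locally conformal to a product on which the Killing fields act by homotheties.

\section{Proofs}

Let $M$ be a connected locally homogeneous space of dimension $n\ge3$, with metric $g=\ip{\cdot}{\cdot}$. We use the following standard facts. The metric is real analytic \cite[Lemma~1.1]{BLS}, and the local Killing fields span each tangent space \cite{Sin,Nom}. On a simply connected analytic Riemannian manifold, local Killing fields extend globally \cite{Nom}. An isometry between connected open subsets of two complete, simply connected analytic Riemannian manifolds extends to a global isometry \cite[Ch.~VI, \S6]{KN}.

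Our conventions are $R(X,Y)=[\n_X,\n_Y]-\n_{[X,Y]}$ and
\[
R(X,Y)Z=W(X,Y)Z+S(Y,Z)X-S(X,Z)Y+\ip YZ SX-\ip XZ SY,
\]
where $W$ is the Weyl tensor and $S=\frac1{n-2}\big(\mathrm{Ric}-\frac{\mathrm{scal}}{2(n-1)}g\big)$ is the Schouten tensor. For $n=3$, the Cotton--York operator $C$ is defined by
\[
\ip{C(X\times Y)}Z=(\n_XS)(Y,Z)-(\n_YS)(X,Z);
\]
it is symmetric and trace-free. The space is conformally flat if and only if $W=0$ (for $n\ge4$) or $C=0$ (for $n=3$). We write $r_v$ for the reflection in the hyperplane $v^\perp$.

The first lemma collects classical facts.

\begin{lemma}\label{l:basic}
Let $F\subset M$ be a totally umbilical hypersurface with unit normal $\xi$, so that $\n_X\xi=-\la X$ for $X$ tangent to $F$.
\begin{enumerate}[{\rm 1.}]
\item $X\la=S(X,\xi)$ for all $X$ tangent to $F$. The hypersurface is analytic, and its germ at a point is determined by $\xi$ and $\la$ at that point.
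\item At the points of $F$, the tensor $W$ is invariant under $r_\xi$. If $n=3$, then $\ip{C\xi}\xi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For tangent $X,Y$ we have $R(X,Y)\xi=(Y\la)X-(X\la)Y$. Taking the trace gives $Y\la=S(Y,\xi)$, and then $W(X,Y)\xi=0$. So the components of $W$ containing $\xi$ an odd number of times vanish, which is the invariance under $r_\xi$. For $n=3$ and a positive orthonormal frame $X,Y,\xi$,
\[
0=d(d\la)(X,Y)=(\n_XS)(Y,\xi)-(\n_YS)(X,\xi)-\la S(Y,X)+\la S(X,Y)=\ip{C\xi}\xi.
\]
The equations $\n_X\xi=-\la X$, $X\la=S(X,\xi)$, $X\perp\xi$, define an analytic distribution of rank $n-1$ on the product of the unit tangent bundle with $\R$. The lift $(\xi,\la)$ of $F$ is an integral manifold of dimension $n-1$. If analytic fields $V_i$ span the distribution, then this lift is locally swept out from any of its points by the flows of the fields $\sum c_iV_i$, $c_i\in\R$. This gives analyticity and uniqueness.
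\end{proof}

\begin{lemma}\label{l:linear}
Let $\Gamma$ be a connected set of unit vectors spanning a Euclidean space $D$.
\begin{enumerate}[{\rm 1.}]
\item A linear operator on $D$ for which every $v\in\Gamma$ is an eigenvector is scalar.
\item The closed group $Q$ generated by the reflections $r_v$, $v\in\Gamma$, is $\mathrm O(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The unit spheres of the eigenspaces are finitely many disjoint closed sets, so $\Gamma$ lies in one of them.

2. We may assume $\dim D\ge2$. By connectedness, two vectors of $\Gamma$ make an angle which is an irrational multiple of $\pi$, so $Q$ contains the orthogonal group of the plane they span. Let $U$ be a subspace of maximal dimension with $\mathrm O(U)\subset Q$, where $\mathrm O(U)$ acts trivially on $U^\perp$. Suppose $v\in\Gamma$ lies in neither $U$ nor $U^\perp$. Then $U$ and $r_vU$ are distinct hyperplanes of $U'=U+\R v$, and $Q$ contains both $\mathrm O(U)$ and $\mathrm O(r_vU)$. As $\dim U\ge2$, the subalgebra $\so(U)$ acts irreducibly on $\so(U')/\so(U)$, so it is maximal in $\so(U')$. Hence $Q\supset\mathrm O(U')$, contrary to the choice of $U$. Thus $\Gamma\subset U\cup U^\perp$. Being connected and spanning $D$, the set $\Gamma$ lies in $U$, and $U=D$.
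\end{proof}

Until the proof of Theorem~\ref{t:global} all arguments are local. We therefore assume that $M$ is simply connected and that $F$ is an embedded disc through a given point $o$. Let $\g$ be the Lie algebra of Killing fields of $M$. A tensor field or a distribution is called \emph{invariant} if the local flows of $\g$ preserve it. Invariant functions on connected open sets are constant.

The lifts of the elements of $\g$ to the orthonormal frame bundle span an integrable analytic distribution of rank $\dim\g$. Let $P$ be a leaf; for homogeneous $M$ it is an orbit of the connected isometry group. Then $P$ is a principal bundle over $M$ whose structure group $H$ is a Lie subgroup of $\mathrm O(n)$, not necessarily closed. Since $P$ is connected and $M$ is simply connected, $H$ is connected. Any two frames in $P$ are related by a local isometry which is a composition of local flows of $\g$. We call the images of open pieces of $F$ under such local isometries \emph{copies} of $F$.

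Regard frames as isometries $e:\R^n\to T_qM$. The Gauss map
\[
\Phi:P|_F\to S^{n-1},\qquad \Phi(e)=e^{-1}\xi,
\]
is analytic and has a connected domain. Its image $\Gamma$ is connected and $H$-invariant. For $q\in M$ put $\Gamma_q=e(\Gamma)$, where $e\in P_q$ is arbitrary, and $D_q=\Span\Gamma_q$. Then $D$ is an invariant distribution; let $m$ be its rank. By construction:
\begin{itemize}
\item every $v\in\Gamma_q$ is the normal of a copy of $F$ passing through $q$;
\item the normal of a copy lies in $D$ at each of its points, so $D^\perp$ is tangent to every copy.
\end{itemize}

\begin{lemma}\label{l:full}
If $D=TM$, then $M$ is conformally flat.
\end{lemma}

\begin{proof}
By Lemmas~\ref{l:basic} and \ref{l:linear}, $W_q$ is invariant under $\mathrm O(T_qM)$. An algebraic curvature tensor with this property has constant curvature, so the trace-free tensor $W_q$ is zero. This settles the case $n\ge4$.

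Let $n=3$ and suppose that $C\ne0$. The operator $C$ is invariant, so its eigenvalues $c_1,c_2,c_3$ are constant. By Lemma~\ref{l:basic}, $\Gamma_q$ lies in the cone $\mathcal C_q=\{v:\ip{Cv}v=0\}$. If $C$ is singular, its eigenvalues are $c,-c,0$, and the cone is the union of two planes. As $C$ has constant components in the frames of $P$ and $\Phi$ is analytic, $\Gamma$ then lies in one plane, contrary to $D=TM$. So $C$ is nonsingular and $\mathcal C_q$ is an irreducible conic. Since $\Gamma_q$ contains infinitely many directions, a homogeneous polynomial vanishing on $\Gamma_q$ vanishes on $\mathcal C_q$.

Differentiate $\ip{C\xi}\xi=0$ along a copy of $F$ in the tangent direction $X=\xi\times C\xi$. The term $-2\la\ip{C\xi}X$ vanishes, and we obtain
\begin{equation}\label{eq:quartic}
\ip{(\n_XC)v}v=0\qquad\text{for all }v\in\mathcal C_q,\quad X=v\times Cv.
\end{equation}
We claim that there is a local unit eigenvector field $e$ of $C$ such that
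\begin{equation}\label{eq:e}
\ip{\n_Xe}{X\times e}=0\qquad\text{for all }X\perp e.
\end{equation}

If $C$ has a double eigenvalue, write $C=c(\mathrm{id}-3e\otimes e)$, $c\ne0$. For a unit vector $X\perp e$, the vector $v=e+\sqrt2\,X\times e$ lies in $\mathcal C_q$, and $v\times Cv=3\sqrt2\,cX$. Since $\ip{(\n_XC)v}v=-6\sqrt2\,c\,\ip{\n_Xe}{X\times e}$, equation \eqref{eq:quartic} gives \eqref{eq:e}.

If the eigenvalues are distinct, take a positive orthonormal eigenframe $e_1,e_2,e_3$ and define an operator $\mu$ by $\n_Xe_i=\mu X\times e_i$. Then $\ip{(\n_XC)v}v=-2\ip{\mu X}{v\times Cv}$. So \eqref{eq:quartic} says that $\ip{\mu X}X=0$ for
\[
X=\big((c_3-c_2)v_2v_3,\ (c_1-c_3)v_3v_1,\ (c_2-c_1)v_1v_2\big),\qquad \textstyle\sum_i c_iv_i^2=0.
\]
The cone is preserved by sign changes of the $v_i$. Under these, the three terms $(\mu_{ij}+\mu_{ji})X_iX_j$, $i<j$, and the sum $\sum\mu_{ii}X_i^2$ transform by four different characters, so each vanishes on the cone. It follows that $\mu_{ij}+\mu_{ji}=0$ for $i\ne j$, and that
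\[
\mu_{11}(c_3-c_2)^2s_2s_3+\mu_{22}(c_1-c_3)^2s_3s_1+\mu_{33}(c_2-c_1)^2s_1s_2=0
\]
on the nonempty open part $s_i=v_i^2>0$ of the plane $\sum c_is_i=0$, hence on the whole plane. Substituting $s=(0,c_3,-c_2)$ gives $\mu_{11}=0$, and similarly $\mu_{22}=\mu_{33}=0$. Thus $\mu$ is skew-symmetric. For $e=e_3$ and $X\perp e$ we get $\ip{\n_Xe}{X\times e}=\ip{\mu X}X=0$, which proves the claim.

By \eqref{eq:e}, $\n_Xe$ is proportional to $X$ for every $X\perp e$, so $\n e$ is scalar on $e^\perp$. Therefore $e^\perp$ is integrable with totally umbilical leaves. Lemma~\ref{l:basic} applied to a leaf gives $\ip{Ce}e=0$, which is impossible since $C$ is nonsingular.
\end{proof}

\begin{lemma}\label{l:split}
Suppose $D\ne TM$.
\begin{enumerate}[{\rm 1.}]
\item Both $D$ and $D^\perp$ are integrable with totally umbilical leaves. The point $o$ has a neighbourhood $U_1\times U_2$, with coordinates $(x,y)$, on which $D=TU_1$, $D^\perp=TU_2$ and
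\begin{equation}\label{eq:double}
g=e^{2\phi(x,y)}g_1(x)+e^{2\psi(x,y)}g_2(y).
\end{equation}
\item If $m\ge2$, the metrics $g_1,g_2$ can be chosen so that
\begin{equation}\label{eq:product}
g=e^{2u(x,y)}\big(g_1(x)+g_2(y)\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $X,Y$ be sections of $D^\perp$ and let $v\in\Gamma_q$. Take a copy of $F$ with normal $v$ at $q$, and let $\la$ be its mean curvature at $q$. As $X,Y$ are tangent to the copy, $\ip{\n_XY}v=\la\ip XY$. The vectors $v$ span $D_q$, so the $D$-component of $\n_XY$ is $\ip XY\eta$ for some section $\eta$ of $D$. This proves the assertion for $D^\perp$.

If $Z\in D_q$ is orthogonal to $v$, then $\ip{\n_ZX}v=\la\ip ZX=0$. So every $v\in\Gamma_q$ is an eigenvector of the adjoint of the operator $Z\mapsto(\n_ZX)^D$ on $D_q$. By Lemma~\ref{l:linear} this operator is scalar, which proves the assertion for $D$.

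In product coordinates for the two foliations, umbilicity says that the conformal class of $g|_D$ does not depend on $y$ and that of $g|_{D^\perp}$ does not depend on $x$. This is \eqref{eq:double}.

2. Put $f=\phi-\psi$ and $\hat g=e^{-2\psi}g=e^{2f}g_1+g_2$. Consider a copy of $F$ through $q=(x_0,y_0)$ with normal $v$. It is tangent to $D^\perp$, so near $q$ it has the form $F_1\times U_2$. It is totally umbilical for $\hat g$ and contains leaves of $D^\perp$, which are totally geodesic for $\hat g$. Hence it is totally geodesic for $\hat g$, and $F_1$ is totally geodesic in $(U_1,e^{2f(\cdot,y)}g_1)$ for every $y$ near $y_0$.

Let $v_1$ be the $g_1$-unit normal of $F_1$ at $x_0$, which is a multiple of $v$. By the formula for a conformal change, the second fundamental form of $F_1$ in $(U_1,g_1)$ at $x_0$ equals $(v_1f)(x_0,y)\,g_1$. Since $\dim F_1\ge1$, the number $(v_1f)(x_0,y)$ does not depend on $y$. The vectors $v$ span $D_q$ and $q$ is arbitrary, so all the mixed derivatives $\partial_x\partial_yf$ vanish. Thus $f=f_1(x)+f_2(y)$, and replacing $g_1,g_2$ by $e^{2f_1}g_1,\,e^{-2f_2}g_2$ gives \eqref{eq:product}.
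\end{proof}

When $D\ne TM$, every $K\in\g$ preserves both foliations. So on $U_1\times U_2$ we have $K=K_1+K_2$, where $K_i$ is a vector field on $U_i$. We put $\kk=\{K_2:K\in\g\}$; this Lie algebra spans each tangent space of $U_2$.

For the case $m=1$ we need two facts about the function
\[
\ell(p,\vt)=p_0+p_1\cos\vt+p_2\sin\vt
\]
on the product of the hyperboloid with $\R$. It is minus the Minkowski product of $p$ with the null vector $\epsilon(\vt)=(1,-\cos\vt,-\sin\vt)$. First, the gradient of $\ln\ell(\cdot,\vt)$ in the metric of curvature $-1$ is $p-\epsilon(\vt)/\ell$. For fixed $p$ it runs once around the unit circle as $\vt$ runs over a period. Second, $\mathrm{SO}_0(1,2)$ acts on the circle of null directions by $A\epsilon(\vt)=\rho\,\epsilon(\tilde\vt)$, $\rho>0$. Then $d\vt=\rho\,d\tilde\vt$ and $\ell(p,\vt)=\rho\,\ell(Ap,\tilde\vt)$, so the form $d\vt/\ell$ is invariant under the diagonal action. Accordingly, each Killing field $A$ of the hyperboloid has a \emph{boundary field} $\bar A$ such that $\bar A+A$ preserves $d\vt/\ell$. The map $A\mapsto\bar A$ is an isomorphism onto $\Span(\partial_\vt,\cos\vt\,\partial_\vt,\sin\vt\,\partial_\vt)$.

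\begin{lemma}\label{l:line}
Suppose $m=1$. Then near $o$ either $g$ has the form \eqref{eq:product}, or $(M,F)$ belongs to case \textup{(c)} of Theorem~\ref{t:local}, with $N=U_2$ and the algebra $\kk$ defined above.
\end{lemma}

\begin{proof}
Let $t$ be a coordinate on $U_1$ with $t(o)=0$. The fields $K_1=h(t)\partial_t$ form a finite-dimensional Lie algebra of analytic vector fields without common zeros. By Lie's classification of such algebras (\cite{Lie}; see \cite[Ch.~2]{Olv}), $t$ can be chosen so that all the functions $h$ are polynomials of degree at most two.

Take $g_1=dt^2$ in \eqref{eq:double} and put $w=e^{-\phi}$. The unit field $\tau=w\partial_t$ spanning $D$ is invariant. So is the mean curvature $\la$ of the leaves of $D^\perp$ with respect to $\tau$. Hence $\la$ is constant, and $\tau\psi=-\la$.

The equation $[K,\tau]=0$ reads $Kw=h'w$. Differentiating in $t$ gives $Kw_t=h''w$ and $Kw_{tt}=h''w_t-h'w_{tt}$. It follows that every $K\in\g$ annihilates the function
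\begin{equation}\label{eq:sigma}
\sigma=2ww_{tt}-w_t^2,
\end{equation}
which is therefore constant. Differentiating \eqref{eq:sigma} in $t$ gives $w_{ttt}=0$.

Let $\mathcal V$ be the finite-dimensional space of invariant $1$-forms annihilating $\tau$. The Lie derivative $L$ along $\tau$ preserves $\mathcal V$ and acts by $L\alpha=w\,\partial_t\alpha$. For $\alpha,\alpha'\in\mathcal V$ the product $\ip\alpha{\alpha'}=e^{-2\psi}\ip\alpha{\alpha'}_{g_2}$ is constant. Differentiating it along $\tau$ shows that
\begin{equation}\label{eq:skew}
L+\la\ \text{ is skew-symmetric on }\mathcal V.
\end{equation}
Write $d_y$ for the differential along $U_2$. The form $\omega=d_y\phi=-\ip{\n_\tau\tau}{\cdot}$ belongs to $\mathcal V$. With $\beta=d_yw$ we have $\omega=-\beta/w$ and
\[
L\omega=-\beta_t+\frac{w_t}w\beta,\qquad
L^2\omega=-w\beta_{tt}+w_t\beta_t+w_{tt}\beta-\frac{w_t^2}w\beta.
\]
Applying $d_y$ to \eqref{eq:sigma} gives $-w\beta_{tt}+w_t\beta_t=w_{tt}\beta$. Hence
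\begin{equation}\label{eq:L2}
L^2\omega=-\sigma\omega.
\end{equation}

Suppose that $\omega$ and $L\omega$ are linearly dependent. Then $L\omega=-\la\omega$ by \eqref{eq:skew}, that is, $\partial_td_y\phi=-\la e^\phi d_y\phi$. On the other hand $\psi_t=-\la e^\phi$, so $\partial_td_y\psi=-\la e^\phi d_y\phi$ as well. Thus $\phi-\psi$ is the sum of a function of $t$ and a function of $y$, and we obtain \eqref{eq:product}.

Suppose that $\omega$ and $L\omega$ are independent. By \eqref{eq:L2} they span an $L$-invariant plane on which $L$ has trace zero. By \eqref{eq:skew} this trace is $-2\la$. Therefore $\la=0$, the operator $L$ is skew-symmetric, and $\sigma=|L\omega|^2/|\omega|^2>0$. Put $\kappa=\sqrt\sigma$ and $k=|\omega|$. As $\psi$ does not depend on $t$, we have $g=w^{-2}dt^2+g_N$ with $g_N=e^{2\psi}g_2$ a metric on $N=U_2$, and $\kk$ consists of Killing fields of $g_N$.

Write $w=w_0+2w_1t+w_2t^2$, where the $w_i$ are functions on $N$. Then \eqref{eq:sigma} becomes $4(w_0w_2-w_1^2)=\kappa^2$. Put
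\[
t=\tan(\vt/2),\qquad p=\kappa^{-1}(w_0+w_2,\ w_0-w_2,\ 2w_1).
\]
Then $p$ maps $N$ to the hyperboloid and $\tau=\kappa\,\ell(p,\vt)\,\partial_\vt$, so $g$ has the form \eqref{eq:twisted}. Moreover $\omega=-p^*d\ln\ell(\cdot,\vt)$ has length $k$ for all $\vt$ in an interval. So at each point of $N$ the quadratic forms $|p^*\alpha|^2$ and $k^2|\alpha|^2$ agree on an arc of unit covectors $\alpha$ of the hyperbolic plane of curvature $-1$. They therefore coincide, which means that $p$ is a Riemannian submersion onto $H^2(-k^2)$.

Let $K\in\g$. The substitution $t=\tan(\vt/2)$ turns $K_1$ into the boundary field $\bar A$ of a Killing field $A$ of the hyperboloid. The field $\bar A+K_2$ preserves $d\vt/\ell(p(y),\vt)$, and $\bar A+A$ preserves $d\vt/\ell(p,\vt)$. Comparing the two conditions, we see that $p_*K_2-A$ is annihilated by $d\ell(\cdot,\vt)$ for all $\vt$ in an interval. Hence $K_2$ is $p$-related to $A$. Finally, given $y\in N$, choose $K$ equal to $\tau$ at $(0,y)$. Then $K_2(y)=0$ and $A\ne0$. Since $F$ is locally a leaf of $D^\perp$, we are in case (c).
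\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
We distinguish two cases.

\medskip
\underline{Case 1.} $M$ is conformally flat. A conformally flat manifold of dimension at least three with constant Schouten eigenvalues either has constant curvature or is locally a product $M_1(c)\times M_2(-c)$, $c>0$, with $S=\pm c/2$ on the factors. This goes back to Takagi \cite{Tak}; see \cite[Theorem~A.2]{LQW} for the local statement. A local conformal map to $S^n$ takes $F$ to a piece of a round hypersphere, so we have (d).

Suppose in addition that $\la$ is constant and $M$ has nonconstant curvature. By Lemma~\ref{l:basic}, $\xi$ is an eigenvector of $S$, so it is tangent to one factor along $F$. The distribution of the other factor is parallel and tangent to $F$. Hence $\la=0$ and $F$ is a product as in (a). A totally geodesic hypersurface of a space form also belongs to (a), with $N$ a point.

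\medskip
\underline{Case 2.} $M$ is not conformally flat. By Lemma~\ref{l:full}, $D\ne TM$. By Lemmas~\ref{l:split} and \ref{l:line}, either we are in case (c), or $g=e^{2u}g'$ with $g'=g_1+g_2$. Assume the latter.

Each copy of $F$ is totally umbilical for $g'$ and contains leaves of $D^\perp$, so it is totally geodesic for $g'$. In particular, near $o$ we have $F=F_1\times U_2$ with $F_1$ totally geodesic in $(U_1,g_1)$. By the Codazzi equation, the curvature tensor of $g'$ at $q$ is invariant under $r_v$ for all $v\in\Gamma_q$. By Lemma~\ref{l:linear}, the sectional curvature of $g_1$ at each point is independent of the plane.

For $K\in\g$ the Killing equation gives $\mathcal L_{K_i}g_i=-2(Ku)g_i$ for $i=1,2$. So $Ku$ depends only on $x$, and also only on $y$; that is, $Ku$ is constant. Thus $du$ is invariant and $K$ is an infinitesimal homothety of $g'$. The curvature tensors $R_1,R_2$ of $g_1,g_2$, viewed as tensors of type $(1,3)$, are then invariant. Their $g$-norms are constants $\delta_1,\delta_2$, which means that
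\begin{equation}\label{eq:norms}
|R_1|_{g_1}(x)=\delta_1e^{2u(x,y)},\qquad |R_2|_{g_2}(y)=\delta_2e^{2u(x,y)}.
\end{equation}
The constants are not both zero, as $M$ is not conformally flat.

If $\delta_1=0$, then $g_1$ is flat and $u=u(y)$. So $g=e^{2u}|dx|^2+g_N$ with $g_N=e^{2u}g_2$, and $F_1$ is a piece of a hyperplane. The fields $K_2$ are Killing for $g_N$ and $K_2u$ is constant. This is (a) if $u$ is constant and (b) otherwise.

If $\delta_1\ne0$ and $u$ is constant, then $g$ is a Riemannian product and $g_1$ has constant curvature. This is (a).

There remains the case when $\delta_1\ne0$ and $u=u(x)$ is nonconstant. Then $\delta_2=0$ by \eqref{eq:norms}. The curvature of $g_1$ is nonconstant, so $m=2$ by Schur's theorem. Thus $g=e^{2u}g_1+e^{2u}|dy|^2$. The fields $K_1$ are Killing for the surface $(U_1,e^{2u}g_1)$, span its tangent planes and preserve $du$. So $b=|du|$ is a positive constant, and $z=u/b$ has unit gradient and constant Laplacian $a$ on this surface. In coordinates given by $z$ and its gradient lines, $e^{2u}g_1=dz^2+e^{2az}dx^2$. The metric $g_1=e^{-2bz}(dz^2+e^{2az}dx^2)$ has curvature $a(b-a)e^{2bz}$, which is nonzero. Hence $g$ is the metric \eqref{eq:sab}.

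In this last case $F=F_1\times\R^{n-2}$ locally, for a curve $F_1$. Parametrise a curve in the $(z,x)$-plane by arclength, with $z'=\cos\theta$ and $e^{az}x'=\sin\theta$. For the normal $-\sin\theta\,\partial_z+e^{-az}\cos\theta\,\partial_x$, the principal curvatures of its product with $\R^{n-2}$ are $\theta'+a\sin\theta$ along the curve and $b\sin\theta$ along $\R^{n-2}$. So the product is totally umbilical if and only if
\begin{equation}\label{eq:ode}
\theta'=(b-a)\sin\theta.
\end{equation}
If $\sin\theta\equiv0$, then $F$ lies in $\{x=\mathrm{const}\}$. This is (b), with $N$ a hyperbolic space and $\phi=az$. Otherwise, after a shift of $s$ and possibly the isometry $x\mapsto-x$,
\[
\sin\theta=1/\cosh((a-b)s),\qquad\cos\theta=\tanh((a-b)s).
\]
Integrating and applying one of the isometries
\begin{equation}\label{eq:isom}
(z,x,y)\mapsto(z+z_0,\ e^{-az_0}x+x_0,\ e^{-bz_0}y+y_0),
\end{equation}
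we get \eqref{eq:gamma}, with $\la=b/\cosh((a-b)s)$. This is (e).

\medskip
We now prove the converse. It is clear for (a) and (d). For (e) it follows from \eqref{eq:ode} and \eqref{eq:isom}. In (b), the translations of $\R^m$ and the fields $K-(K\phi)\sum x_i\partial/\partial x_i$, $K\in\kk$, are Killing and span each tangent space, and $F_0$ is the fixed set of a reflection. In (c), the slices $\{\vt_0\}\times N$ are totally geodesic because $g_N$ does not depend on $\vt$. If $K\in\kk$ is $p$-related to $A$, then $\bar A+K$ preserves $d\vt/\ell$ and $g_N$, so it is Killing. If $K(y)=0$ and $A\ne0$, then $A$ is an infinitesimal rotation about $p(y)$, and $\bar A$ has no zeros. Hence the fields $\bar A+K$ span each tangent space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:global}]
We begin with the converse. In (b) and (c) the space $N$ is simply connected, so the stabilisers of a connected transitive group are connected, and the Lie algebra of the group satisfies the conditions of Theorem~\ref{t:local}. The Killing fields constructed at the end of the previous proof are complete and span each tangent space, so the spaces are homogeneous. The remaining assertions have already been proved.

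Now let $M$ and $F$ be as in the theorem, and apply the proof of Theorem~\ref{t:local} to a small piece of $F$. If $M$ is locally isometric to one of the spaces in (d) or (e), the local isometry extends to a global one. Otherwise that proof gives a local model of type (a), (b) or (c) in which $N=U_2$ is an open part of a leaf of $D^\perp$, and the leaves of $D^\perp$ are totally geodesic. Since $M$ is complete, so are these leaves.

Let $\tilde N$ be the universal cover of the leaf through $o$, and regard $U_2$ as a neighbourhood of a point $y_0\in\tilde N$. The elements of $\kk$ extend to Killing fields of $\tilde N$, which generate an isometric action of a simply connected Lie group $G$. The orbit of $y_0$ is open and complete, so $\tilde N=G/G_0$, and the stabiliser $G_0$ is connected.

In case (b), the homomorphism $K\mapsto K\phi$ from $\kk$ to $\R$ vanishes on the Lie algebra of $G_0$. It integrates to a homomorphism $G\to\R$ trivial on $G_0$, which extends $\phi$ to $\tilde N$ with $d\phi$ invariant. In case (c), the homomorphism $K\mapsto A$ integrates to an isometric action of $G$ on $H^2(-k^2)$, in which $G_0$ fixes $p(y_0)$ and acts nontrivially. So $p$ extends to an equivariant map on $\tilde N$. This map is a Riemannian submersion at $y_0$, hence everywhere.

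In all three cases we obtain a space from the list of the theorem, built on $\tilde N$. It is homogeneous, simply connected and locally isometric to $M$, so the local isometry again extends to a global one.

We have identified $M$ with a listed space so that an open piece of $F$ lies in the corresponding $F_0$. Each $F_0$ is closed and embedded; in (e) this holds because $z(s)$ is proper and $x(s)$ is strictly increasing. Hence the set of points of $F$ which lie on $F_0$, and at which $F$ and $F_0$ have the same tangent space and mean curvature vector, is closed. By Lemma~\ref{l:basic} it is also open, so it is all of $F$.
\end{proof}

\begin{proof}[Proof of the Corollary]
1. An extrinsic hypersphere belongs to (d) or (e). In (e), $\la$ is not constant on any open set. In (d), Case~1 of the proof of Theorem~\ref{t:local} shows that a nonzero constant $\la$ is possible only if $M$ has constant curvature.

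2. The spaces in (d) and (e) contain totally geodesic hypersurfaces, of types (a) and (b) respectively.

3. If $M$ is Einstein, then $\la$ is locally constant by Lemma~\ref{l:basic}, and assertion~1 applies. If $M$ is compact and simply connected, then its Killing fields are complete and it is homogeneous. The only compact space in (d) and (e) is the round sphere, so the assertion follows from Theorem~\ref{t:global}.
\end{proof}

\end{document}
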